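\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\rem}{\mathrm{Rem}}

\title{Trimming forests (without Erd\H{o}s and S\'os)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edge-deletion problems ask how many edges a graph has to lose in order to acquire a given property. For a fixed graph $H$, let $\rem_H(G)$ be this number for the property of containing no copy of $H$. Gishboliner, Levanzov and Shapira proved that when $H$ is a forest, $\rem_H(G)$ can be computed in polynomial time if all components of $H$ are stars, and is NP-hard to compute otherwise. Their hardness proof goes through a strong form of the Erd\H{o}s--S\'os conjecture.

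We give a short proof of both directions of this theorem which uses no extremal graph theory. Hardness comes from a direct reduction from vertex cover, using a gadget whose optimal solutions never have to be determined. The algorithm comes from a single recurrence.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background on edge-deletion problems}

Fix a graph $H$ with at least one edge. A graph is \emph{$H$-free} if it has no subgraph, induced or not, isomorphic to $H$. We write $\rem_H(G)$ for the least number of edges whose deletion makes $G$ an $H$-free graph. Yannakakis \cite{Yannakakis} asked for hardness results covering whole families of edge-deletion problems, and the problems $\rem_H$ form one of the most basic such families.

Their complexity is now known for every $H$. Alon, Shapira and Sudakov \cite{ASS} proved NP-hardness when $H$ is not bipartite. Gishboliner, Levanzov and Shapira \cite{GLS} settled the case of forests, and Gishboliner and Honest \cite{GH} recently proved NP-hardness for every $H$ containing a cycle. The result of \cite{GH} does not cover forests, which are the subject of this paper.

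\subsection{Background on the Erd\H{o}s--S\'os approach}

Let $T$ be a $k$-vertex tree which is not a star. The hardness proof in \cite{GLS} rests on the following statement: a $T$-free graph of average degree at least $k-2$ is a disjoint union of copies of $K_{k-1}$. Given this, computing $\rem_T(G)$ decides whether $G$ has a $K_{k-1}$-factor, which is NP-hard by a theorem of Kirkpatrick and Hell \cite{KH}. The statement strengthens the Erd\H{o}s--S\'os conjecture. In \cite{GLS} it is proved for trees of diameter at most $4$, building on McLennan \cite{McLennan}, and larger diameters are reduced to this case.

The Erd\H{o}s--S\'os conjecture has since been proved by GPT-6 Astra. Riordan and Scott \cite{RS} simplified that proof and established the above statement for all non-star trees. Combining \cite{RS} with \cite{KH} gives the shortest earlier proof of hardness for trees that we know of. It requires the Erd\H{o}s--S\'os theorem, an analysis of its equality case, and the hardness of clique factors.

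\subsection{Our main results}

We replace these three ingredients by one elementary construction. Let $\tau(G)$ denote the size of a smallest vertex cover of $G$.

\begin{theorem}\label{thm:gadget}
For every tree $T$ of diameter $3$ or $4$ there are a constant $\rho$ and a polynomial-time algorithm which turns any graph $G$ into a graph $G^*$ satisfying
\[
\rem_T(G^*)=\rho\cdot v(G)+e(G)+\tau(G).
\]
\end{theorem}

Computing $\tau(G)$ is NP-hard \cite{Karp}, and a few more lines take us from Theorem \ref{thm:gadget} to all trees.

\begin{theorem}[\cite{GLS}]\label{thm:tree}
If a tree $T$ is not a star, then $\rem_T(G)$ is NP-hard to compute.
\end{theorem}

Apart from the hardness of vertex cover, the only result we use is the following classical consequence of Tutte's reduction \cite{Tutte} and Edmonds's matching algorithm \cite{Edmonds}.

\begin{theorem}[\cite{Tutte,Edmonds}]\label{thm:matching}
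Given a graph $G$ and a function $f:V(G)\to\mathbb{Z}_{\geq 0}$, one can find in polynomial time the largest number of edges in a spanning subgraph $F$ of $G$ with $d_F(v)\leq f(v)$ for all $v$.
\end{theorem}

A \emph{star forest} is a graph all of whose components are stars. Our goal is the full dichotomy of Gishboliner, Levanzov and Shapira.

\begin{theorem}[\cite{GLS}]\label{thm:forest}
Let $H$ be a forest with at least one edge. If $H$ is a star forest, then $\rem_H(G)$ can be computed in polynomial time. Otherwise it is NP-hard to compute.
\end{theorem}

\subsection{Comparison to previous proofs}

Vertex cover is a standard starting point for edge-deletion problems; see \cite{AS,GH}. As explained in \cite{GLS}, the usual reduction is hard to apply to a tree $T$, since pieces of different gadgets may combine into unintended copies of $T$. In our reduction, deleting one edge from each edge gadget disconnects the vertex gadgets from one another, so this cannot happen.

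What is needed instead is a vertex gadget which charges one deletion for accepting the remains of an edge gadget, and nothing for accepting more of them. We find it without solving any extremal problem. Attach such remains to a fixed graph, one at a time. The optimum grows at the first step, grows by at most one at each step, and stays bounded. We stop just before it grows for the last time. This is the main new idea of the paper. As in \cite{GLS}, the clique $K_{k-1}$ plays a role, but only through trivial embeddings. We neither use nor reprove the Erd\H{o}s--S\'os type theorem of \cite{GLS}, which is now a special case of \cite{RS}.

The other steps use ideas from \cite{GLS}, and we prove all of them in full. The leaf-removal argument in Section \ref{sec:derive} is theirs. So is the use of many disjoint copies for disconnected $H$, although we need one reduction where they use two. Their algorithm also combines the removal of a high-degree vertex with guessing a bounded subgraph and applying Theorem \ref{thm:matching}. It branches on the maximum degree of the input graph, and therefore needs an exchange argument to relate this to the degrees in an optimal solution. We branch on the degrees in the solution itself, and that argument is no longer needed.

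\paragraph{Paper overview:} Section \ref{sec:derive} deduces Theorem \ref{thm:tree} from Theorem \ref{thm:gadget}, which is proved in Section \ref{sec:gadget}. The two directions of Theorem \ref{thm:forest} are proved in Sections \ref{sec:algorithm} and \ref{sec:forests}. Section \ref{sec:concluding} has some final remarks.

\paragraph{Notation:} Graphs are simple, and $v(G)$ and $e(G)$ count the vertices and edges of $G$. A star is a tree of diameter at most $2$. We put $\ex(G,H)=e(G)-\rem_H(G)$, the largest number of edges in an $H$-free spanning subgraph of $G$.

\section{Deriving Theorem \ref{thm:tree} from Theorem \ref{thm:gadget}}\label{sec:derive}

We use induction on the diameter of $T$. Theorem \ref{thm:gadget} covers diameters $3$ and $4$. Suppose that $T$ has $k$ vertices and diameter at least $5$, and let $T_0$ be the subtree formed by its non-leaves. The diameter of $T_0$ is smaller by exactly $2$, so $\rem_{T_0}$ is NP-hard to compute.

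Given $G$, form $G'$ by attaching $e(G)+k$ pendant edges to every vertex. It suffices to show that $\rem_T(G')=\rem_{T_0}(G)$. The non-leaves of any copy of $T$ in $G'$ are vertices of $G$, so a set of edges destroying all copies of $T_0$ in $G$ destroys all copies of $T$ in $G'$. Conversely, delete fewer than $\rem_{T_0}(G)\leq e(G)$ edges from $G'$. Then a copy of $T_0$ survives in $G$, and each of its vertices keeps at least $k$ pendant edges, so it extends to a copy of $T$. \qed

\section{Proof of Theorem \ref{thm:gadget}}\label{sec:gadget}

Fix a tree $T$ with $k$ vertices and diameter $3$ or $4$. To attach a \emph{brush of width $w$} to a vertex $u$ is to add a new vertex $x$, the edge $ux$, and $w$ new leaves adjacent to $x$. The edge $ux$ is the \emph{stem} of the brush. We do not count $u$ as a vertex of the brush. Deleting the stem turns the brush into a separate star, which is $T$-free.

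Let $B_w$ consist of a vertex $u$ with $k$ brushes of width $w$. Some vertex of $T$ is within distance $2$ of all the others, so $B_k$ contains $T$. The star $B_0$ does not. Let $s\geq 1$ be the least integer for which $B_s$ contains $T$. Call a brush \emph{long} if its width is $s$, and \emph{short} if its width is $s-1$. As a copy of $T$ meets at most $k$ brushes, we have:
\begin{itemize}
\item[$(*)$] A vertex with $k$ long brushes contains $T$. A vertex with any number of short brushes is $T$-free.
\end{itemize}

Let $W(a,b)$ be the clique $K_{k-1}$ with $a$ long and $b$ short brushes attached to one of its vertices $u$, the \emph{root}. Put $r(a,b)=\rem_T(W(a,b))$. We first show that a short brush is not always free.

\begin{lemma}\label{lem:jump}
$r(k,0)\leq k<r(k,1)$.
\end{lemma}

\begin{proof}
Deleting the $k$ stems of $W(k,0)$ leaves $K_{k-1}$ and some stars, so $r(k,0)\leq k$.

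Now delete at most $k$ edges from $W(k,1)$, of which $i$ lie in the clique. At least $i+1$ of the $k+1$ brushes are intact. If $i=0$, then $K_{k-1}$ survives together with a pendant edge, and this graph contains $T$.

Suppose that $i\geq 1$. Then $i$ long brushes are intact. Discarding an end other than $u$ of each deleted clique edge, we also find an intact clique which contains $u$ and has at least $k-1-i$ vertices. Take a copy of $T$ in $B_s$. Since $T$ is not a star, it contains $u$ and at least two vertices of some brush. Map $u$ to $u$, and map the $i$ brushes of $B_s$ holding the most vertices of $T$ onto the $i$ intact long brushes. Either this embeds all of $T$, or these brushes hold at least $i+1$ vertices of $T$. In the latter case at most $k-1-i$ vertices remain, including $u$, and we place them in the intact clique.
\end{proof}

The next lemma provides the vertex gadget $W(k,\beta)$. In this gadget each extra long brush costs one deletion, while any positive number of extra short brushes costs one deletion in total.

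\begin{lemma}\label{lem:gadget}
There are integers $\beta,\rho\geq 0$ such that for all $a,b\geq 0$,
\[
r(k+a,\beta+b)=\rho+a+\min\{b,1\}.
\]
\end{lemma}

\begin{proof}
Adding a brush raises $r$ by $0$ or $1$, since we can always delete its stem. The sequence $r(k,0),r(k,1),\dots$ is bounded: by $(*)$, it is enough to delete the edges of the clique and the stems of the $k$ long brushes. By Lemma \ref{lem:jump} the sequence is not constant. So there is a largest $\beta$ with $r(k,\beta+1)>r(k,\beta)$. Setting $\rho=r(k,\beta)$ gives the assertion for $a=0$.

By $(*)$, any set of edges whose deletion makes $W(k+a+1,\beta+b)$ a $T$-free graph includes an edge of some long brush. The graph without that brush is $W(k+a,\beta+b)$, and it must be made $T$-free as well. Hence $r(k+a+1,\beta+b)=r(k+a,\beta+b)+1$, and the lemma follows by induction on $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gadget}]
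Take $\beta$ and $\rho$ from Lemma \ref{lem:gadget}; they depend only on $T$. Let $G$ have $n$ vertices and $m$ edges. To build $G^*$, take disjoint copies $W_v$ of $W(k,\beta)$, one for each $v\in V(G)$, where $v$ is the root of $W_v$. For each edge $e=vw$ of $G$, add a star $S_e$ whose center $x_e$ is a new vertex joined to $v$, to $w$, and to $s-1$ new leaves. Note that $S_e$ forms a long brush at $v$, with $w$ as one of its leaves. If we delete one edge of $S_e$ other than $x_ev$, a short brush at $v$ remains.

For the upper bound, let $C$ be a smallest vertex cover of $G$. For each $e\in E(G)$ choose an end in $C$, and delete the edge from $x_e$ to the other end. The component of each $v\in V(G)$ is now a copy of $W(k,\beta+b_v)$ for some $b_v\geq 0$, with $b_v=0$ if $v\notin C$. By Lemma \ref{lem:gadget}, at most $\rho n+|C|$ further deletions make all components $T$-free. Thus $\rem_T(G^*)\leq \rho n+m+\tau(G)$.

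For the lower bound, let $D$ be a set of edges such that $G^*-D$ is $T$-free. Say that $e\in E(G)$ has \emph{type} $0$, $1$ or $2$ if $D$ contains no edge, exactly one edge, or at least two edges of $S_e$, respectively. Let $m_j$ be the number of edges of type $j$, and let $a_v$ be the number of edges of type $0$ at $v$. Let $C$ be the set of vertices $v$ lying on an edge $e$ of type $1$ with $x_ev\notin D$. Then $C$ covers every edge of type $1$, so
\begin{equation}\label{eq:cover}
\tau(G)\leq |C|+m_0+m_2.
\end{equation}
Fix $v\in V(G)$. The stars $S_e$ with $v\in e$ meet each other, and meet $W_v$, only in $v$. They supply $a_v$ long brushes at $v$ which avoid $D$, and also a short one if $v\in C$. Together with $W_v$, these brushes form a copy of $W(k+a_v,\beta+\mathbf{1}_{v\in C})$. By Lemma \ref{lem:gadget}, $D$ has at least $\rho+a_v+\mathbf{1}_{v\in C}$ edges in this copy, and all of them lie in $W_v$. Summing over $v$ and adding the edges of $D$ in the stars $S_e$, we get
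\[
|D|\geq (\rho n+2m_0+|C|)+(m_1+2m_2)=\rho n+m+(|C|+m_0+m_2).
\]
By \eqref{eq:cover}, this is at least $\rho n+m+\tau(G)$.
\end{proof}

\section{An Algorithm for Star Forests}\label{sec:algorithm}

We now prove the first half of Theorem \ref{thm:forest}, in the following form.

\begin{theorem}\label{thm:algorithm}
If $H$ is a star forest with at least one edge, then $\ex(G,H)$ can be computed in polynomial time.
\end{theorem}

Isolated vertices of $H$ matter only when $v(G)<v(H)$, in which case $\ex(G,H)=e(G)$. So we assume that there are none. Let $S_1,\dots,S_p$ be the components of $H$, where $e(S_1)\geq\dots\geq e(S_p)$. Put $t=e(S_p)$ and $h=v(H)$.

A \emph{core} is an $H$-free spanning subgraph of $G$ with at most $h^3$ edges. An \emph{extension} of a core is obtained by adding edges of $G$ in such a way that both ends of every added edge have degree less than $t$ in the resulting graph.

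\begin{lemma}\label{lem:recurrence}
If $p\geq 2$, then $\ex(G,H)=\max\{M_1,M_2,M_3\}$, where
\[
M_1=\max_{v\in V(G)}\big(d_G(v)+\ex(G-v,H-S_1)\big),\qquad M_2=\ex(G,H-S_p),
\]
and $M_3$ is the largest number of edges in an extension of a core.
\end{lemma}

\begin{proof}
Each $M_j$ counts the edges of an $H$-free subgraph of $G$. For $M_1$, this is because $S_1$ is the largest star, so a copy of $H$ with one vertex removed still contains $H-S_1$. For $M_2$ it is clear. For $M_3$, every edge of a copy of $H$ has an end of degree at least $t$, so a copy of $H$ in an extension would lie in the core.

Conversely, let $F$ be an $H$-free spanning subgraph of $G$. Suppose that $d_F(v)\geq h$ for some $v$. A copy of $H-S_1$ in $F-v$ would miss at least $v(S_1)$ neighbors of $v$, and so would extend to a copy of $H$. Hence there is no such copy, and $e(F)\leq M_1$. If $F$ is $(H-S_p)$-free, then $e(F)\leq M_2$.

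In the remaining case all degrees in $F$ are less than $h$, and $F$ has a copy of $H-S_p$, on a vertex set $X$ say. Every vertex of degree at least $t$ in $F$ lies in $X$ or has a neighbor in $X$, as otherwise it is the center of a copy of $S_p$ disjoint from $X$. So there are at most $h|X|\leq h^2$ such vertices, and at most $h^3$ edges of $F$ touch them. These edges form a core of which $F$ is an extension, and so $e(F)\leq M_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algorithm}]
We use induction on $p$. For $p=1$, apply Theorem \ref{thm:matching} with $f\equiv t-1$. For $p\geq 2$, the numbers $M_1$ and $M_2$ can be computed in polynomial time by induction. To compute $M_3$, list all cores by brute force; there are $v(G)^{O(h^3)}$ candidates. For each core $K$, the largest number of edges that an extension can add is found by applying Theorem \ref{thm:matching} to $G-E(K)$ with $f(v)=\max\{0,\,t-1-d_K(v)\}$. Lemma \ref{lem:recurrence} now gives $\ex(G,H)$.
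\end{proof}

\section{Hardness for General Forests}\label{sec:forests}

The second half of Theorem \ref{thm:forest} is the following statement.

\begin{theorem}\label{thm:hard}
If a forest $H$ is not a star forest, then $\rem_H(G)$ is NP-hard to compute.
\end{theorem}

\begin{proof}
Put $h=v(H)$. Among the components of $H$ which are not stars, let $T$ be one with the most vertices. Let $H'$ be the (possibly empty) union of the components not isomorphic to $T$. By the choice of $T$, the graph $H'$ is $T$-free.

Given $G$, put $N=h\cdot e(G)+1$, and let $G'$ be the disjoint union of $N$ copies of $G$ and $N^2$ copies of $H'$. We claim that
\begin{equation}\label{eq:sandwich}
(N-h)\cdot\rem_T(G)\leq\rem_H(G')\leq N\cdot\rem_T(G).
\end{equation}
If each copy of $G$ is made $T$-free, then $G'$ becomes $T$-free and hence $H$-free. This proves the upper bound. It also shows that an optimal deletion set for $G'$ has fewer than $N^2$ edges, and so leaves a copy of $H'$ intact. After this set is deleted, fewer than $h$ copies of $G$ can still contain $T$, or else we would find a copy of $H$. Every other copy of $G$ has lost at least $\rem_T(G)$ edges, which proves the lower bound.

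Since $h\cdot\rem_T(G)<N$, it follows from \eqref{eq:sandwich} that $\rem_T(G)=\lceil \rem_H(G')/N\rceil$. Theorem \ref{thm:tree} completes the proof.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:concluding}

Each of our reductions is many-one. For instance, \eqref{eq:sandwich} shows that for an integer $q$ we have $\rem_T(G)\leq q$ if and only if $\rem_H(G')\leq Nq$. Hence deciding whether $\rem_H(G)\leq q$ is NP-complete for every forest $H$ which is not a star forest. Together with \cite{GH}, this means that the hardness of $\rem_H$, for every graph $H$ other than a star forest, comes from vertex cover.

The recursion in Section \ref{sec:algorithm} has depth at most $v(H)$, and each step makes at most $v(G)+1$ recursive calls. The algorithm therefore runs in time $v(G)^{O(v(H)^3)}$. The exponent in \cite{GLS} is $\Theta(v(H)^4)$, and it is asked there whether this can be improved. We leave open whether the exponent can be made independent of $H$.

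\end{document}
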